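\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dO}{\dot\Omega}
\newcommand{\pl}{\partial}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Maximal Regularity of Nondegenerate\\ Parabolic Transmission Problems}
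\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study linear diffusion equations with inhomogeneous Neumann and transmission conditions whose interface meets the boundary transversally. Amann obtained maximal regularity by letting the diffusion degenerate at the contact manifold. We prove maximal $L_q$-$L_p$ regularity without any degeneration, for the same class of coefficients, and we determine exactly which power weights are admissible. For piecewise Lipschitz coefficients the weight can be dropped if and only if $p$ lies below an explicit number between $4/3$ and $4$.
\end{abstract}

\section{Introduction}

Maximal regularity is the basic linear tool for two-phase parabolic problems. It is well understood when the interface stays away from the boundary; see J.~Pr\"uss and G.~Simonett~\cite{PS}. If the two meet at a right angle, reflection arguments are available, as in~\cite{ARW}.

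For a general transversal contact, H.~Amann \cite[Theorem~2.1]{Am} proved maximal $L_p$ regularity with inhomogeneous data and a time-dependent coefficient. His theorem concerns a modified equation: the diffusion in the two directions normal to the contact manifold~$\Sigma$ is multiplied by the squared distance to~$\Sigma$. This modification moves $\Sigma$ to infinity. It leaves open the uniformly parabolic problem from which \cite{Am} starts.

The closest results on the unmodified equation that we know are the following. The singular exponents of elliptic interface problems were studied by R.B.~Kellogg~\cite{Ke} and by S.~Nicaise and A.-M.~S\"andig~\cite{NS}; for the general weighted theory near edges see~\cite{MR}. Decompositions in $L_p$ into a regular and a singular part were obtained by A.~Aibeche, W.~Chikouche, and S.~Nicaise~\cite{ACN} for the elliptic transmission problem in a straight cylinder, and by S.~Kouicem and W.~Chikouche~\cite{KC} for the parabolic one in a plane sector. For one-phase equations in a wedge, weighted estimates are due to V.A.~Solonnikov~\cite{So} and A.I.~Nazarov~\cite{Na}; see also \cite{KN} and~\cite{BG}. Finally, abstract maximal regularity is known for very rough autonomous operators \cite{HP},~\cite{HR}. It gives no control of second derivatives, and in our problem the domain of the operator varies with time.

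In this paper we solve the unmodified problem in every dimension, for curved interfaces, a variable contact angle, inhomogeneous data, and the time-dependent coefficients of~\cite{Am}. The result is a necessary and sufficient condition on the weight, whose exponent may vary along~$\Sigma$. In particular, for piecewise Lipschitz coefficients, second derivatives do lie in unweighted $L_p$ up to~$\Sigma$ for an explicit nonempty range of~$p$.

The proof adapts several known devices: Campanato's iteration, the passage from Gaussian bounds to maximal regularity, P.~Haj\l asz's pointwise description of Sobolev spaces~\cite{Ha}, Kato's inequality, and the summation argument behind the Datko--Pazy theorem.

\section{The Main Result}

Let $\Omega\subset\R^m$, $m\ge2$, be a bounded domain with smooth boundary~$\Gamma$ and inner normal~$\nu$. Let $S$ be a compact smooth oriented hypersurface of~$\overline\Omega$, with positive normal~$\nu_S$. We assume that its boundary $\Sigma=S\cap\Gamma$ is nonempty and that $S$ meets $\Gamma$ transversally. The set $\dO:=\Omega\setminus S$ may be connected. We write $\jump{\cdot}$ for the jump across~$S$ and $J:=[0,T]$. With
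\[
\cA u:=-\dv(a\nabla u),\qquad \cB u:=a\pl_\nu u,\qquad
\cC u:=\bigl(\jump u,\jump{a\pl_{\nu_S}u}\bigr),
\]
we consider
\begin{equation}\label{P}
\begin{aligned}
\pl_tu+\cA u&=f&&\text{on }\dO\times J,\\
\cB u&=\varphi&&\text{on }(\Gamma\setminus\Sigma)\times J,\\
\cC u&=\psi=(\psi^0,\psi^1)&&\text{on }(S\setminus\Sigma)\times J,\\
u(0)&=u_0&&\text{on }\dO.
\end{aligned}
\end{equation}
Functions are real-valued, except where analytic semigroups occur.

Near $\Sigma$ we use the coordinates $x=x(y,\sigma)$ of~\cite{Am}, where $\sigma\in\Sigma$ and $y=(\xi,\eta)$ with $\xi\ge0$. From $\sigma$ one moves the signed distance~$\eta$ along the geodesic of~$\Gamma$ normal to~$\Sigma$, and then the distance~$\xi$ along~$\nu$. The interface is a graph $\eta=s(\xi,\sigma)$ with $s(0,\sigma)=0$. We put $r:=\min\{1,\dist(\cdot,\Sigma)\}$, so that $r\sim|y|$ near~$\Sigma$. If $m=2$, then $\Sigma$ is finite and carries the counting measure, and all variables along $\Sigma$ are absent.

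Let $BC^1(\dO;r)$ be the Banach space of $C^1$ functions $a$ on~$\dO$ for which $a$, $r\nabla a$, and, near~$\Sigma$, the gradient with respect to~$\sigma$ are bounded. We assume, as in \cite[Theorem~2.1]{Am}, that
\begin{equation}\label{A}
a\in C\bigl(J,BC^1(\dO;r)\bigr)\cap C^{1/2}\bigl(J,BC(\dO)\bigr),
\qquad \inf a>0.
\end{equation}

Such a coefficient need not have limits at~$\Sigma$, so we work with its blow-ups. Set $\BH:=\{y\in\R^2\,;\ \xi>0\}$ and $D_\rho:=\{y\in\BH\,;\ |y|<\rho\}$. Let $\cT(\sigma,t)$ be the set of all almost everywhere limits on~$\BH$ of sequences
\[
y\mapsto a\bigl(x(R_ky,\sigma),t\bigr),\qquad R_k\to0.
\]
By the Arzel\`a--Ascoli theorem, every such sequence has a convergent subsequence. The set $\cT(\sigma,t)$ is invariant under dilations. Its elements~$b$ satisfy $|\nabla b|\le c/|y|$ off the ray $\ell:=\{\eta=\pl_\xi s(0,\sigma)\xi\}$.

We call $v$ \emph{$b$-harmonic} in $D_\rho$ if it is a bounded weak solution of $\dv(b\nabla v)=0$ with the natural boundary condition on $\{\xi=0\}$, belonging to $H^1(D_{\rho'})$ for all $\rho'<\rho$. The \emph{contact exponent} $\lambda(\sigma,t)$ is the supremum of all~$\alpha$ for which there is a constant~$c$ such that
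\begin{equation}\label{osc}
\osc_{D_\rho}v\le c\rho^\alpha\osc_{D_1}v,\qquad 0<\rho\le1,
\end{equation}
for all $b\in\cT(\sigma,t)$ and all $b$-harmonic $v$ in~$D_1$. By the De~Giorgi--Nash theorem, $\lambda\ge\lambda_0>0$, where $\lambda_0$ depends only on $\sup a/\inf a$. In the usual situation, $\lambda$ is the classical singular exponent (cf.~\cite{Ke}).

\begin{proposition}\label{root}
Suppose $a(\cdot,t)$ has limits $a_\pm$ at $\sigma$ from the two sides of~$S$. Let $\theta_\pm$ be the opening angles of these sides, so that $\theta_++\theta_-=\pi$. Then $\lambda(\sigma,t)$ is the unique root in $(1/2,3/2)$ of
\begin{equation}\label{eqroot}
\sin(\pi\lambda)+\frac{a_+-a_-}{a_++a_-}\sin\bigl((\theta_+-\theta_-)\lambda\bigr)=0.
\end{equation}
The root is simple, and $\lambda-1$ has the sign of $(a_+-a_-)(\theta_+-\theta_-)$.
\end{proposition}

\begin{proof}
Here $\cT(\sigma,t)$ consists of one piecewise constant function~$b$. Separation of variables gives $v=c_0+\sum_{k\ge1}c_k|y|^{\lambda_k}\Theta_k$, where $0<\lambda_1<\lambda_2<\cdots$ and $-(b\Theta_k')'=\lambda_k^2b\Theta_k$ on $(0,\pi)$, with Neumann conditions. Parseval's identity and the local boundedness estimate yield \eqref{osc} for $\alpha=\lambda_1$. The solution $|y|^{\lambda_1}\Theta_1$ excludes larger exponents.

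Matching two cosines on~$\ell$ shows that the $\lambda_k$ are the positive zeros of the left side of~\eqref{eqroot}. Write it as $N(\lambda)=\sin\pi\lambda+\kappa\sin\delta\lambda$, with $|\kappa|<1$ and $|\delta|<\pi$. Then $N>0$ on $(0,1/2]$ and $N(3/2)<0$. At a zero in between we have $\cos\pi\lambda<0$ and $|\cos\pi\lambda|\ge|\cos\delta\lambda|$, so $N'<0$. Finally, $N(1)=\kappa\sin\delta$.
\end{proof}

Now let $1<p,q<\infty$ and let $\beta\colon\Sigma\to(0,2)$ be Lipschitz continuous. We extend $\beta$ to a Lipschitz function on~$\R^m$ with the same bounds and put
\[
w:=r^\gamma,\qquad \gamma:=2-2/p-\beta.
\]
For constant $\beta$, this normalization means that $wr^{\alpha-2}\in L_p(\Omega)$ iff $\alpha>\beta$. Let $X$ be the space with norm $\|wu\|_{L_p(\Omega)}$. Let $W^k$ consist of the functions whose derivatives on~$\dO$ of order at most~$k$ belong to~$X$. We set
\[
\BF:=L_q(J,X),\qquad \BE:=W^1_q(J,X)\cap L_q(J,W^2),\qquad
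\BE_0:=\{u\in\BE\,;\ u(0)=0\}.
\]
The trace spaces $\BY_\Gamma$, $\BY_S^0$, and $\BY_S^1$ are the images of~$\BE_0$ under
\begin{equation}\label{traces}
u\mapsto\pl_\nu u|_{\Gamma\setminus\Sigma},\qquad u\mapsto\jump u,\qquad u\mapsto\jump{\pl_{\nu_S}u},
\end{equation}
respectively, with the quotient norms. Their product $\BY_0:=\BY_\Gamma\times\BY_S^0\times\BY_S^1$ does not depend on~$a$, and it imposes no relation on~$\Sigma$ between the three data.

The term $\nabla a\cdot\nabla u$ can have the size $1/r$, which does not belong to~$X$ if $\beta\ge1$ somewhere. In order that $\cA$ map $W^2$ into~$X$, we therefore assume:
\begin{equation}\label{B}
\text{if $\max\beta\ge1$, then $\nabla a$ is bounded on $\dO\times J$.}
\end{equation}

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and let \eqref{A} and \eqref{B} be satisfied. Then
\[
L:=(\pl_t+\cA,\cB,\cC)\colon\BE_0\to\BF\times\BY_0
\]
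is continuous. It is an isomorphism if and only if
\begin{equation}\label{cond}
\beta(\sigma)<\lambda(\sigma,t)\qquad\text{for all }(\sigma,t)\in\Sigma\times J.
\end{equation}
Suppose \eqref{cond} holds. Then \eqref{P} has a solution $u\in\BE$ iff $f\in\BF$, $u_0\in(X,W^2)_{1-1/q,q}$, and
\begin{equation}\label{comp}
(\varphi,\psi)-(\cB,\cC)\bar u\in\BY_0
\end{equation}
for one, hence every, $\bar u\in\BE$ with $\bar u(0)=u_0$. The solution is unique, and
\[
\|u\|_\BE\le c\bigl(\|f\|_\BF+\|\bar u\|_\BE+\|(\varphi,\psi)-(\cB,\cC)\bar u\|_{\BY_0}\bigr).
\]
\end{theorem}

If $\nabla a$ is bounded, then $\lambda$ is continuous by Proposition~\ref{root}, and we define
\[
p_*:=\frac2{2-\min_{\Sigma\times J}\lambda}\in(4/3,4).
\]
Below, $W_p^{\tau/\mathbf2}:=W_p^{\tau,\tau/2}$ denotes the anisotropic Sobolev--Slobodeckii space. Spaces on $\dO$ and on $\Gamma\setminus\Sigma$ are understood piecewise, so their elements may jump across $S$ and~$\Sigma$.

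\begin{corollary}\label{unw}
Assume \eqref{A}, let $\nabla a$ be bounded, and let $p\notin\{3/2,3\}$. Consider data $f\in L_p(\Omega\times J)$, $u_0\in B_{pp}^{2-2/p}(\dO)$, and
\begin{gather*}
\varphi\in W_p^{(1-1/p)/\mathbf2}\bigl((\Gamma\setminus\Sigma)\times J\bigr),\\
\psi^0\in W_p^{(2-1/p)/\mathbf2}(S\times J),\qquad
\psi^1\in W_p^{(1-1/p)/\mathbf2}(S\times J),
\end{gather*}
satisfying $\jump{u_0}=\psi^0(0)$ if $p>3/2$, and $(\cB(0),\cC(0))u_0=(\varphi(0),\psi(0))$ if $p>3$. Problem~\eqref{P} has a unique solution $u\in W_p^{2/\mathbf2}(\dO\times J)$ for all such data if and only if $p<p_*$.
\end{corollary}

\begin{proof}
Take $q=p$ and $\beta=2-2/p$. Then $w=1$, and \eqref{cond} reads $p<p_*$. Near $\Sigma$, each side of~$S$ is diffeomorphic to a quarter space. Functions on it, and on its faces, extend by reflection to a half space and its boundary. Hence the classical trace theorems \cite[\S6.2]{PS} apply. They show that $(X,W^2)_{1-1/p,p}=B^{2-2/p}_{pp}(\dO)$, and that $\BY_0$ consists of those triples in the displayed spaces whose traces at $t=0$ vanish whenever they exist. Since $a$ is piecewise Lipschitz in~$x$ and $1/2$-H\"older in~$t$, the operator $(\cB,\cC)$ maps $\BE$ into the displayed spaces. Thus \eqref{comp} is equivalent to the stated conditions, and Theorem~\ref{main} gives both implications.
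\end{proof}

\begin{remarks}
(a) For every coefficient admitted in \cite{Am}, and for all $p$ and~$q$, each constant $0<\beta<\min\{1,\lambda_0\}$ is admissible. If $a$ has one-sided limits on~$\Sigma$, then $\beta=1/2$ is admissible for all angles and all jumps.

(b) Let $\nabla a$ be bounded. No weight is needed for $p\le4/3$. For $p=2$, no weight is needed iff, at every point of $\Sigma\times J$, one side has both the strictly larger angle and the strictly larger diffusivity. The bounds $4/3$ and $4$ for~$p_*$ are optimal: in the proof of Proposition~\ref{root}, let $(\kappa,\delta)$ tend to $(-1,\pi)$ and to $(1,\pi/3)$, respectively.

(c) The restriction $0<\beta<2$ excludes no admissible constant exponent. For bounded~$f$ and zero boundary, transmission, and initial data, Theorem~\ref{main} with a small positive exponent provides a strong solution, which is the usual weak one.

If $\beta\le0$, then $1/w\notin L_{p'}$. So there are bounded $f_n\ge0$, independent of~$t$, with $\int f_n=1$ and $f_n\to0$ in~$X$. The solutions $u_n$ lie in~$\BE_0$ and satisfy $\int u_n(t)=t$. By Nash's $L_1$-$L_\infty$ estimate they are bounded in $L_{1+\varepsilon}(\Omega\times J)$ for some $\varepsilon>0$. Hence they do not tend to zero in~$\BF$, and $L$ has no bounded inverse.

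If $\beta\ge2$, then $w\notin L_p$. Take a bounded $f\ge0$, $f\ne0$, vanishing near~$\Sigma$. By Harnack's inequality the solution becomes strictly positive on~$\overline\Omega$, so it is not in~$\BF$. By Lemma~\ref{kato} below, $\BE_0$ contains no other solution.

(d) Theorem~\ref{main} concerns a different operator than \cite[Theorem~2.1]{Am}: it removes the degeneration and does not reprove the degenerate case. The form \eqref{comp} of the compatibility conditions requires no exceptional exponents to be excluded. We translate it into pointwise conditions only in the unweighted case.
\end{remarks}

Sections \ref{FS} and~\ref{TD} reduce the problem to homogeneous boundary and transmission conditions. Section~\ref{LE} contains the decay estimate at~$\Sigma$, from which Section~\ref{MRs} deduces the autonomous case. In Section~\ref{MC} we show that \eqref{cond} is necessary, and in Section~\ref{PT} we complete the proof. Assumptions \eqref{A} and \eqref{B} are in force throughout.

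\section{Function Spaces}\label{FS}

By transversality, $\Sigma$ is covered by \emph{corner charts} $(x_1,x_2,z)$. Here $x_1$ is the distance to~$\Gamma$, $x_2$ is the signed distance to a smooth extension of~$S$, and $z\in\R^{m-2}$ is a coordinate on~$\Sigma$. Thus $\nabla x_1=\nu$ on~$\Gamma$ and $\nabla x_2=\nu_S$ on~$S$. The two sides of $S$ correspond to the quarter spaces $K_\pm:=\{x_1>0,\ \pm x_2>0\}$, and $\varrho:=|(x_1,x_2)|\sim r$.

We fix functions $\chi_1,\chi_2$ of $(x_1,x_2)$, smooth off the origin and homogeneous of degree zero, such that $\chi_i=1$ in a conical neighborhood of $\{x_i=0\}$ and $\chi_i=0$ in one of the other axis. Local constructions are described in corner charts only. In the remaining charts there is at most one face, $w\sim1$, and the $\chi_i$ are not needed.

Since $\gamma$ is Lipschitz continuous,
\begin{equation}\label{w}
w(x)\sim R^{\gamma(\sigma)}\bigl(r(x)/R\bigr)^{\gamma(x)},\qquad |x-\sigma|\le R\le1,\quad\sigma\in\Sigma.
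\end{equation}
The values of $\gamma$ lie in a compact subinterval of $(-2/p,2/p')$, and $\Sigma$ has codimension two. So \eqref{w} shows that $w^p$ is a Muckenhoupt $A_p$ weight, and $L_\infty\subset X\subset L_1$. In a corner chart $w\sim\varrho^{\gamma(z)}$. We continue this weight to~$\R^m$ in the same form, truncating $\varrho$ at~$1$.

Consequently, the Hardy--Littlewood operator~$M$ is bounded on~$X$ and on $X(\ell_2)$; see~\cite{AJ}. The maximal operator~$\cM$ over parabolic cylinders is dominated by the composition of~$M$ with the maximal operator in~$t$. By the Fefferman--Stein inequality~\cite{FS} it is bounded on $L_q(\R,X)$. Hardy's inequality along the rays of the $(x_1,x_2)$-plane gives
\begin{equation}\label{hardy}
\|g/r\|_{L_1}\le c\|g\|_{W^1_1(\dO)},\qquad\text{and}\qquad
\|g/r\|_X\le c\|g\|_{W^1}\quad\text{if }\beta<1.
\end{equation}
For the second estimate it suffices that $\beta<1$ on the support of~$g$. In particular, $\cA$ maps $\BE$ continuously into~$\BF$.

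For $I=[t_1,t_2]\subset J$ we define $\BF(I)$, $\BE_0(I)$, and $\BY_0(I)$ as before, with $t_1$ as initial time. Their elements are extended by zero to $t<t_1$ and then evenly across~$t_2$. All constants in this and the next section are independent of~$I$.

Let $d$ be the inner path distance of~$\dO$. We denote by $\BG(I)$ the space of all $g\in\BF(I)$ whose extension satisfies, outside a null set,
\begin{equation}\label{haj}
|g(x,t)-g(x',t')|\le\bigl(d(x,x')+|t-t'|^{1/2}\bigr)\bigl(h(x,t)+h(x',t')\bigr)
\end{equation}
for some $0\le h\in L_q(\R,X)$. Its norm is $\|g\|_{\BF(I)}+\inf\|h\|$. This is a parabolic version of the space introduced in~\cite{Ha}. We also put
\[
\|e\|_I:=\sup_{t\in I}\bigl(\|e(t)\|_\infty+\|r\nabla e(t)\|_\infty\bigr).
\]

\begin{lemma}\label{G}
Let $u\in\BE_0(I)$ and $g\in\BG(I)$. Then:
\begin{itemize}
\item[\rm(i)] $\|\nabla u\|_{\BG(I)}\le c\|u\|_{\BE(I)}$.
\item[\rm(ii)] $\|\nabla g\|_{\BF(I)}+|I|^{-1/2}\|g\|_{\BF(I)}\le c\|g\|_{\BG(I)}$.
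\item[\rm(iii)] If $e$ is one of $a$, $1/a$, $a-a(t_0)$, with $t_0\in J$, then
\[
\|eg\|_{\BG(I)}\le c\bigl(\|e\|_I+|I|^{1/2}\bigr)\|g\|_{\BG(I)}.
\]
\item[\rm(iv)] $\BY_\Gamma(I)$ and $\BY^1_S(I)$ are the images of $\BG(I)$ under $g\mapsto g|_{\Gamma\setminus\Sigma}$ and $g\mapsto\jump g$, with equivalent quotient norms.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Localize $u$ and extend it from $K_\pm$ to~$\R^m$ by higher order reflections. On parabolic cylinders $Q$ of radius~$\rho$ we have the Poincar\'e inequality
\[
\fint_Q|\nabla u-(\nabla u)_Q|\le c\rho\fint_Q\bigl(|\pl_tu|+|\nabla^2u|\bigr)
\]
\cite[Lemma~4.2.2]{Kr}. Telescoping over dyadic cylinders gives \eqref{haj} for $\nabla u$ on each quarter space, with $h=c\cM(|\pl_tu|+|\nabla^2u|)$. Points at small inner distance lie in the same piece of one chart. The other pairs are covered by adding $c|\nabla u|$ to~$h$. This proves~(i).

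(2) Multiplication by smooth functions of~$x$ is bounded on~$\BG(I)$, so we may localize~$g$. Let $g_\pm$ be the restriction of $g$ to~$K_\pm$, extended evenly in $x_1$ and~$x_2$. It satisfies \eqref{haj} on~$\R^m\times\R$. Write $g$ for either of these functions and set $H:=\cM(h+|g|)$. Fix $k\in C_c^\infty(\R^m\times(0,1))$ with integral one, and put
\[
g_\delta(x,t):=\int k(x',t')\,g(x+\delta x',t-\delta^2t')\,dx'\,dt',\qquad\delta>0.
\]
This function vanishes for $t<t_1$. Its derivatives with respect to $(x,\delta,t)$ have kernels of mean zero. So \eqref{haj} implies
\begin{equation}\label{moll}
|g_\delta-g|\le c\delta H,\qquad
|\nabla_{x,\delta}^j\pl_t^lg_\delta|\le c\delta^{1-j-2l}H\quad(j+l\ge1).
\end{equation}
Letting $\delta\to0$ gives $|\nabla g|\le cH$. The other half of~(ii) follows from \eqref{haj} with $x'=x$ and $t'=t-|I|$.

(3) We have $|e(x,t)-e(x',t)|\le c\|e\|_I\,d(x,x')/r(x)$. To see this, integrate along a path if $d(x,x')<r(x)/2$, and use boundedness otherwise. Hence $eg$ satisfies \eqref{haj} with $c\|e\|_I(h+|g|/r)+c|g|$ in place of~$h$. If $\nabla a$ is bounded, the term $|g|/r$ can be omitted. Now (iii) follows from \eqref{B}, \eqref{hardy}, and~(ii).

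(4) On each quarter space define $P_ig:=x_i\,g_{|x_i|}$ for $i=1,2$. Such liftings are tacitly multiplied by a fixed cutoff function in the chart that equals one near the support of~$g$. By~\eqref{moll},
\begin{equation}\label{Pi}
\begin{gathered}
|P_ig-x_ig|\le cx_i^2H,\qquad |\nabla P_ig-g\nabla x_i|\le c|x_i|H,\\
|\pl_tP_ig|+|\nabla^2P_ig|\le cH.
\end{gathered}
\end{equation}
Thus $P_ig\in\BE_0(I)$. A $W^1_1$ function whose quotient by $x_i$ is integrable has trace zero on $\{x_i=0\}$. So on this face $P_ig=0$ and $\nabla P_ig=g\nabla x_i$. Therefore $g|_{\Gamma\setminus\Sigma}=\pl_\nu P_1g$ and $\jump g=\jump{\pl_{\nu_S}P_2g}$. The opposite inclusions follow from~(i), after extending $\nu$ and $\nu_S$ smoothly to~$\overline\Omega$.
\end{proof}

Lemma~\ref{G} shows that $L$ is continuous. Let $L_{t_0}$ be the operator with the frozen coefficient~$a(t_0)$. Applying the lemma to $(a-a(t_0))\nabla u$, we also get
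\begin{equation}\label{pert}
\|(L-L_{t_0})u\|_{\BF(I)\times\BY_0(I)}
\le c\bigl(\|a-a(t_0)\|_I+|I|^{1/2}\bigr)\|u\|_{\BE(I)},\qquad u\in\BE_0(I).
\end{equation}

\section{Boundary and Transmission Data}\label{TD}

The liftings $P_i$ treat one face at a time. We now combine them at~$\Sigma$.

\begin{proposition}\label{lift}
Let $a$ be independent of~$t$ and assume \eqref{cond}. For each $(\varphi,\psi)\in\BY_0(I)$ there is $v\in\BE_0(I)$ with $(\cB,\cC)v=(\varphi,\psi)$ and $\|v\|_{\BE(I)}\le c\|(\varphi,\psi)\|_{\BY_0(I)}$.
\end{proposition}

\begin{proof}
(1) After subtracting an element of $\BE_0(I)$ with jump~$\psi^0$, we may assume $\psi^0=0$. By Lemma~\ref{G}(iv), $\varphi=g^1|_{\Gamma\setminus\Sigma}$ and $\psi^1=\jump{g^2}$ with $g^1,g^2\in\BG(I)$. Using a partition of unity, we may suppose that both are supported in a small corner chart around some $\sigma_0\in\Sigma$.

(2) Suppose first that $g^i/r\in\BF(I)$ for $i=1,2$. From \eqref{Pi} we obtain
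\[
|\nabla^2(\chi_iP_ig)|\le c(H+|g|/r).
\]
Hence $v:=\chi_1P_1(g^1/a)+\chi_2P_2(g^2/a)$ has the required properties. By \eqref{hardy}, this settles the case $\beta(\sigma_0)<1$.

(3) Let $\beta(\sigma_0)\ge1$. Then $\nabla a$ is bounded and $\lambda(\sigma_0)>1$. Let $a_\pm(z)$ and $\varkappa(z):=\nu\cdot\nu_S$ be the values on~$\Sigma$. They are Lipschitz continuous in~$z$. Define $G,G^+,G^-$ by the linear system
\begin{equation}\label{sys}
\begin{aligned}
a_\pm(G+\varkappa G^\pm)&=g^1_\pm,\\
a_+(\varkappa G+G^+)-a_-(\varkappa G+G^-)&=g^2_+-g^2_-.
\end{aligned}
\end{equation}
Its determinant is $-a_+a_-(a_+-a_-)\varkappa(1-\varkappa^2)$. Since $|\varkappa|=|\cos\theta_+|$, Proposition~\ref{root} shows that it does not vanish near~$\sigma_0$. Thus $G$ and $G^\pm$ satisfy \eqref{haj} on $\R^m\times\R$, and they are even in~$x_2$.

Using the regularization of Section~\ref{FS} with $\delta=\varrho$, set
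\[
v_0:=x_1G_\varrho+x_2G^\pm_\varrho\qquad\text{on }K_\pm.
\]
Then $\jump{v_0}=0$. By \eqref{moll} there is $H$, even in~$x_2$ and bounded in $L_q(\R,X)$ by the norms of the~$g^i$, such that
\[
|\pl_tv_0|+|\nabla^2v_0|\le H,\qquad
|v_0|+|\nabla v_0-G\nabla x_1-G^\pm\nabla x_2|\le\varrho H.
\]
So $v_0\in\BE_0(I)$, and $\tilde g^i:=g^i-a\nabla x_i\cdot\nabla v_0$ belongs to~$\BG(I)$. On $K_\pm$ we have $a=a_\pm+O(\varrho)$ and $\nabla x_1\cdot\nabla x_2=\varkappa+O(\varrho)$. Hence, enlarging $H$ if necessary, \eqref{sys} gives
\[
|\tilde g^1|+|\tilde g^2_+-\tilde g^2_-|\le c\varrho H.
\]
The remaining data $(\varphi,\psi)-(\cB,\cC)v_0$ are represented by $\tilde g^1$ and $1_{K_+}(\tilde g^2_+-\tilde g^2_-)$. Step~(2) applies to this pair.
\end{proof}

\section{Local Estimates}\label{LE}

In this section $t$ is fixed and omitted. We begin with a form of Kato's inequality.

\begin{lemma}\label{kato}
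Let $u\in W^2_1(\dO)$ satisfy $\cB u=0$ and $\cC u=0$. Then
\[
\int\phi\,\sgn(u)\,\cA u\ge\int a\nabla|u|\cdot\nabla\phi
\]
for every Lipschitz function $\phi\ge0$. Consequently, \eqref{P} has at most one solution in $W^1_1(J,L_1)\cap L_1(J,W^2_1(\dO))$, and in particular at most one in~$\BE$.
\end{lemma}

\begin{proof}
By \eqref{hardy}, $|\nabla u|/r$ and $\cA u$ are integrable. So we can cut $\phi$ off near~$\Sigma$, with an error tending to zero. Hence we may assume that $\phi$ is supported in a chart containing at most one face, and that this face is flat.

Mollify $u$ parallel to the face, or in all variables if there is none. The resulting functions $u_n$ are Lipschitz continuous, also across~$S$, and they converge to~$u$ piecewise in~$W^2_1$. Thus $\cB u_n$ and $\cC u_n$ tend to zero in~$L_1$. If $\omega$ is smooth, bounded, and increasing, integration by parts gives
\[
\int\phi\,\omega(u_n)\cA u_n\ge\int a\,\omega(u_n)\nabla u_n\cdot\nabla\phi+o(1).
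\]
Let $n\to\infty$ and then $\omega\to\sgn$. Finally, the choice $\phi=1$ shows that $\|u(t)\|_{L_1}$ is nonincreasing for solutions of the homogeneous parabolic problem.
\end{proof}

In what follows, a weak solution is an $H^1$ solution with the natural boundary condition on $\Gamma$, or on the flat part of a half ball $B_R^+$. We use two classical facts.

First, call $B=B(x_0,\rho)$ a \emph{Whitney ball} if $x_0\in\overline\Omega\setminus\Sigma$ and $\rho=\varepsilon_0r(x_0)$. Here $\varepsilon_0$ is fixed so small that $2B$ meets at most one of $\Gamma$ and~$S$. After scaling, $a$ is uniformly Lipschitz continuous on each side of~$S$ in~$2B$. By the $L_p$ theory of smooth boundary and transmission problems (\cite{ADN}, \cite[Chapter~6]{PS}), a weak solution of $\cA u=f\in L_\infty$ in $2B\cap\Omega$ is a strong solution in $B\cap\dO$, and
\begin{equation}\label{whit}
\sum_{j=0}^2\rho^j\Bigl(\fint_{B\cap\dO}|\nabla^ju|^p\Bigr)^{1/p}
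\le c\fint_{2B\cap\Omega}|u|+c\rho^2\Bigl(\fint_{2B\cap\Omega}|f|^p\Bigr)^{1/p}.
\end{equation}

Second, let $\mathsf a$ be a bounded measurable, symmetric, uniformly positive matrix on~$B_1^+$. By even reflection, the theorems of De~Giorgi, Nash, and Moser \cite[Chapter~8]{GT} and of Meyers~\cite{Me} apply. Thus weak solutions of $\dv(\mathsf a\nabla v)=0$ obey the maximum principle, and there are $\alpha_0>0$ and $p_0>2$ with
\begin{equation}\label{dgn}
\|v\|_{C^{\alpha_0}(B^+_{3/4})}+\|\nabla v\|_{L_{p_0}(B^+_{3/4})}\le c\|v\|_{L_1(B_1^+)}.
\end{equation}
If $-\dv(\mathsf a\nabla v)=f$ and $v=0$ on the spherical part of the boundary, then
\begin{equation}\label{stam}
\|v\|_\infty\le c\|f\|_\infty\qquad\text{and, by duality,}\qquad\|v\|_{L_1}\le c\|f\|_{L_1}.
\end{equation}

For $\sigma\in\Sigma$ we use the coordinates $(y,z)\mapsto x(y,\exp_\sigma z)$, whose differential at the origin is orthogonal. Let $U(\sigma,R)$ be the image of~$B_R^+$. On $\Sigma$, the gradient of $z_j$ is tangent to~$\Sigma$. Hence $\nabla x_i\cdot\nabla z_j=O(r)$, and the functions
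\[
\zeta_j:=z_j-\sum_{i=1}^2\chi_ix_i\,\nabla x_i\cdot\nabla z_j,\qquad 1\le j\le m-2,
\]
satisfy $|\nabla^l(\zeta_j-z_j)|\le cr^{2-l}$ for $l\le2$. They are continuous, and $\pl_\nu\zeta_j=0$ on~$\Gamma$ and $\pl_{\nu_S}\zeta_j=0$ on~$S$. If $\nabla a$ is bounded, they are therefore weak solutions with bounded right-hand sides~$\cA\zeta_j$.

Let $u$ be a weak solution of $\cA u=f\in L_\infty$ in~$\Omega$. Fix $\sigma_0\in\Sigma$ and $0<\alpha<\lambda(\sigma_0)$. We consider two cases:
\begin{itemize}
\item[(I)] $\alpha<1$. Then $\cP_\sigma$ is the space of constants and $F:=|f|$.
\item[(II)] $\alpha\ge1$ and $\nabla a$ is bounded. Then $\cP_\sigma:=\operatorname{span}\{1,\zeta_1,\dots,\zeta_{m-2}\}$ and $F:=|f|+|\nabla u|$.
\end{itemize}
In both cases we put
\[
E(\sigma,R):=\min_{P\in\cP_\sigma}\fint_{U(\sigma,R)}|u-P|.
\]
In case~(II), a minimizer $P=c_0+\tau\cdot\zeta$ satisfies, for small~$R$,
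\begin{equation}\label{tau}
|\tau|\le cR^{-1}\fint_{U(\sigma,R)}|u-u_{U(\sigma,R)}|\le c\fint_{U(\sigma,R)}|\nabla u|.
\end{equation}

\begin{lemma}\label{decay}
There are $R_0>0$ and $c$, independent of~$u$, such that
\[
E(\sigma,\rho)\le c\rho^\alpha\Bigl(\|u\|_{L_1}+\int_\rho^{2R_0}R^{2-\alpha}\fint_{U(\sigma,R)}F\ \frac{dR}R\Bigr)
\]
for $|\sigma-\sigma_0|<R_0$ and $0<\rho\le R_0$.
\end{lemma}

\begin{proof}
Choose $\alpha<\alpha'<\alpha''<\lambda(\sigma_0)$, with $\alpha''<1$ in case~(I). In case~(II), $\alpha''<3/2$ by Proposition~\ref{root}.

(1) Let $b\in\cT(\sigma_0)$, and let $\hat v$ be a weak solution of $\dv(b(y)\nabla\hat v)=0$ in $B^+_{1/2}$ with $|\hat v|\le1$. By difference quotients and~\eqref{dgn}, all $z$-derivatives of~$\hat v$ are solutions, bounded and continuous on the closure of~$B^+_{1/4}$. So each $\hat v(\cdot,z)$ with $|z|<1/8$ solves a planar equation in $D_{1/8}$ with the bounded right-hand side $b\Delta_z\hat v$.

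By \eqref{stam}, $\hat v(\cdot,z)$ differs in $D_R$ by at most $cR^2$ from a $b$-harmonic function. Since $\cT(\sigma_0)$ is dilation invariant, \eqref{osc} gives
\[
\osc_{D_\rho}\hat v(\cdot,z)\le c(\rho/R)^{\alpha''}\osc_{D_R}\hat v(\cdot,z)+cR^2,\qquad\rho\le R\le1/8.
\]
Iteration yields $\osc_{D_\rho}\hat v(\cdot,z)\le c\rho^{\alpha'}$. Thus, uniformly in~$b$, we have $|\nabla_z\hat v(0)|\le c$ and
\begin{equation}\label{taylor}
|\hat v(y,z)-\hat v(0)-z\cdot\nabla_z\hat v(0)|\le c\bigl(|y|^{\alpha'}+|z|^2\bigr)\qquad\text{in }B^+_{1/8}.
\end{equation}

(2) Let $|\sigma-\sigma_0|<R_0$ and $R\le R_0$. Rescale $U(\sigma,R)$ to~$B_1^+$, and let $\mathsf a$ be the resulting coefficient matrix. We claim that
\begin{equation}\label{close}
\|\mathsf a-b\,\mathrm{Id}\|_{L_1(B_1^+)}\le\varepsilon(R_0)\qquad\text{for some }b\in\cT(\sigma_0),
\end{equation}
where $\varepsilon(R_0)\to0$ as $R_0\to0$.

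Indeed, the metric differs from the Euclidean one by $O(R_0)$. For $|\sigma'-\sigma_0|\le cR_0$ we have $|s(\xi,\sigma')-s(\xi,\sigma_0)|\le cR_0\xi$. So, outside a set of~$y$ of relative measure $O(R_0)$, the point $x(y,\sigma')$ does not cross~$S$ as $\sigma'$ moves from~$\sigma_0$. For these~$y$, \eqref{A} gives $|a(x(y,\sigma'))-a(x(y,\sigma_0))|\le cR_0$. Finally, by compactness, the $L_1(D_1)$ distance from $a(x(R\,\cdot,\sigma_0))$ to $\cT(\sigma_0)$ tends to zero with~$R$.

(3) Let $P$ realize $E(\sigma,R)$. Write $u-P=u'+v$ in $U(\sigma,R)$, where $v$ solves the homogeneous equation and $u'$ vanishes on the spherical part of the boundary. By \eqref{stam} and~\eqref{tau},
\[
\fint|u'|\le cR^2\fint F,\qquad N:=\fint|v|\le E(\sigma,R)+cR^2\fint F,
\]
all averages being taken over $U(\sigma,R)$.

After rescaling, let $\hat v$ solve the equation of step~(1), with $b$ from \eqref{close} and $\hat v=v$ on the spherical part of $\pl B^+_{1/2}$. Then $|\hat v|\le cN$. The energy estimate, \eqref{dgn}, and \eqref{close} imply
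\[
\|v-\hat v\|_{L_2(B^+_{1/2})}\le c\|(\mathsf a-b\,\mathrm{Id})\nabla v\|_{L_2(B^+_{1/2})}
\le c\,\varepsilon(R_0)^{1/2-1/p_0}N.
\]
Apply \eqref{taylor} on $B^+_\vartheta$ with $\vartheta\le1/8$. In case~(I), the linear term is $O(\vartheta N)$. In case~(II), replacing $z$ by the rescaled $\zeta$ costs $O(\vartheta^2N)$. In both cases
\[
E(\sigma,\vartheta R)\le c\bigl(\vartheta^{\alpha'}+\vartheta^{-m}\varepsilon(R_0)^{1/2-1/p_0}\bigr)N
+c\vartheta^{-m}R^2\fint F.
\]
Fixing first $\vartheta$ and then~$R_0$ sufficiently small, we arrive at
\[
E(\sigma,\vartheta R)\le\vartheta^\alpha E(\sigma,R)+cR^2\fint_{U(\sigma,R)}F.
\]

(4) Iterate this along $R_k:=\vartheta^kR_0$. The term $R_k^{2-\alpha}\fint_{U(\sigma,R_k)}F$ is bounded by a constant times the part of the asserted integral over $(R_k,2R_k)$. These intervals are disjoint, and the lemma follows.
\end{proof}

\section{Maximal Regularity}\label{MRs}

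\begin{proposition}\label{auto}
Let $a$ be independent of~$t$ and assume \eqref{cond}. Let $A_X$ be the restriction of~$\cA$ to $\{u\in W^2\,;\ \cB u=0,\ \cC u=0\}$. Then $-A_X$ generates a strongly continuous analytic semigroup on~$X$, and $A_X$ has maximal $L_q$ regularity on bounded intervals.
\end{proposition}

\begin{proof}
(1) Let $u$ be a weak solution of $\cA u=f\in L_\infty$. We show that
\begin{equation}\label{ell}
\|u\|_{W^2}\le c\bigl(\|f\|_X+\|u\|_X\bigr).
\end{equation}
Away from $\Sigma$ this is \eqref{whit}. Given $\sigma_0\in\Sigma$, choose $\alpha\in(\beta(\sigma_0),\lambda(\sigma_0))$, with $\alpha<1$ if $\beta(\sigma_0)<1$. By \eqref{B}, Lemma~\ref{decay} applies. Fix a small neighborhood $\Sigma'$ of $\sigma_0$ in~$\Sigma$ on which $\alpha-\beta$ has a positive lower bound.

For $x=x(y,\sigma)$ near $\sigma_0$ set $\mathcal E(x):=|y|^{-2}E(\sigma,c_1|y|)$. Here $c_1$ is so large that $2B\cap\Omega\subset U(\sigma,c_1|y|)$ for every Whitney ball $B$ containing~$x$. Apply \eqref{whit} to $u-P$, where $P$ realizes $E(\sigma,c_1|y|)$, and use~\eqref{tau}. For every $x\in B\cap\Omega$ this gives
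\begin{equation}\label{loc}
\Bigl(\fint_{B\cap\dO}|\nabla^2u|^p\Bigr)^{1/p}
\le c\bigl(\mathcal E(x)+MF(x)\bigr)+c\Bigl(\fint_{2B\cap\Omega}|f|^p\Bigr)^{1/p}.
\end{equation}
In case~(I) the same bound holds for $|\nabla u|/r$.

On a small neighborhood $V$ of~$\sigma_0$, Lemma~\ref{decay} and Hardy's inequality in~$\rho$ yield
\begin{align*}
\int_V(w\mathcal E)^p
&\le c\int_{\Sigma'}\int_0^{R_0}\bigl(\rho^{-\beta(\sigma)}E(\sigma,\rho)\bigr)^p\,\frac{d\rho}\rho\,d\sigma\\
&\le c\|u\|_{L_1}^p+c\int_{\Sigma'}\int_0^{2R_0}
\Bigl(R^{2-\beta(\sigma)}\fint_{U(\sigma,R)}F\Bigr)^p\,\frac{dR}R\,d\sigma.
\end{align*}
The last average is at most $cMF(x(y,\sigma))$ whenever $|y|=R$. Hence the last term is at most $c\|MF\|_X^p\le c\|F\|_X^p$.

The weight is comparable to a constant on each~$2B$. Sum the $p$-th power of \eqref{loc} over a Whitney covering of bounded overlap, and cover $\Sigma$ by finitely many sets~$V$. We obtain
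\begin{align}
\|\nabla^2u\|_X&\le c\bigl(\|f\|_X+\|u\|_X+\|\nabla u\|_X\bigr),\label{e1}\\
\|\nabla u/r\|_X&\le c\bigl(\|f\|_X+\|u\|_X\bigr)\qquad\text{if }\max\beta<1.\label{e2}
\end{align}
Estimate \eqref{e2} is always available with $\beta/2$ in place of~$\beta$. The corresponding weight $\tilde w=wr^{\beta/2}$ satisfies $\tilde w\le w\le\tilde w/r$. Hence $\|\nabla u\|_X\le c(\|f\|_X+\|u\|_X)$, and \eqref{e1} gives~\eqref{ell}.

(2) Let $A$ be the self-adjoint operator in $L_2(\Omega)$ defined by the form $\int a\nabla u\cdot\nabla v$ on $H^1(\Omega)$. For $\zeta\in\mathbb C\setminus\{0\}$ with $|\arg\zeta|\le\pi/4$, the kernel of $e^{-\zeta(1+A)}$ is bounded by
\[
c|\zeta|^{-m/2}\exp\bigl(-|x-x'|^2/(c|\zeta|)\bigr);
\]
see \cite[Chapters 6 and~7]{Ou}. Thus $|e^{-\zeta(1+A)}f|\le cMf$.

Since $M$ is bounded on $X(\ell_2)$, these operators form an $\mathcal R$-bounded family on~$X$. The semigroup is strongly continuous on~$X$, by dominated convergence on the dense subspace~$L_\infty$. Let $-\tilde A$ be the generator of $e^{-tA}$ on~$X$. On a UMD space, $\mathcal R$-boundedness of an analytic semigroup in a sector implies maximal $L_q$ regularity \cite[Theorem~4.2]{We}. So $\tilde A$ has this property on bounded intervals.

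(3) For $g\in L_\infty$, the function $u:=(2+A)^{-1}g$ is a bounded weak solution of $\cA u=g-2u$. By \eqref{ell}, $u$ lies in the domain of~$A_X$ and $\|u\|_{W^2}\le c\|g\|_X$. By density, $\tilde A\subset A_X$. Lemma~\ref{kato} shows that $2+A_X$ is injective. As $2+\tilde A$ is surjective, $\tilde A=A_X$.
\end{proof}

\section{Model Cases}\label{MC}

In this section we suppose that $L$ is an isomorphism, and we deduce \eqref{cond}. Fix $(\sigma_0,t_0)\in\Sigma\times J$, and set $\beta_0:=\beta(\sigma_0)$ and $\gamma_0:=\gamma(\sigma_0)$. For $b\in\cT(\sigma_0,t_0)$ consider the following problem on $\BH\times\R^{m-2}\times(0,1)$, with interface $\ell\times\R^{m-2}$:
\begin{equation}\label{model}
\begin{gathered}
\pl_tU-\dv(b\nabla U)=f,\qquad b\,\pl_\xi U|_{\xi=0}=\varphi,\\
\jump U=0,\qquad\jump{b\,\pl_{\nu_S}U}=0,\qquad U(0)=0.
\end{gathered}
\end{equation}
We assume that $f$ is bounded and supported in $\{|y|\le1,\ |z|\le1\}$. We also assume that $\varphi=1_+\varphi_0$, where $\varphi_0\in C_c^\infty(\R^m\times(0,1))$ and $1_+$ is the indicator function of the positive side of the interface.

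\begin{lemma}\label{blow}
Problem \eqref{model} has a solution with
\[
\bigl\||y|^{\gamma_0}\bigl(|U|+|\nabla U|+|\nabla^2U|+|\pl_tU|\bigr)\bigr\|_{L_q((0,1),L_p)}<\infty.
\]
If $\varphi=0$, this norm is at most $c\|f\|_\infty$, with $c$ independent of~$b$.
\end{lemma}

\begin{proof}
With $s_0:=\pl_\xi s(0,\sigma_0)$ and $\sigma(z):=\exp_{\sigma_0}z$, put
\[
\Phi(y,z):=x\bigl(\xi,\ \eta+s(\xi,\sigma(z))-s_0\xi,\ \sigma(z)\bigr).
\]
This map sends the model boundary and interface to $\Gamma$ and~$S$, and its differential at the origin is orthogonal. Let $R_k\to0$ be a sequence defining~$b$. Choose intervals $I_k=[t_k,t_k+R_k^2]\subset J$ with $t_k\to t_0$.

Transplant $R_k^{-2}f$ and $R_k^{-1}\varphi$ by the map
\[
(y,z,t)\mapsto\bigl(\Phi(R_ky,R_kz),\,t_k+R_k^2t\bigr),
\]
and extend them by zero. The transplant of $R_k^{-1}1_+\varphi_0$ satisfies \eqref{haj} with $h$ equal to $cR_k^{-2}$ on its support and to zero elsewhere. By \eqref{w} and Lemma~\ref{G}(iv), the new data, with $\psi=0$, have norm at most $CN_k$ in $\BF\times\BY_0$. Here $N_k:=R_k^{\gamma_0-2+m/p+2/q}$, and $C=c\|f\|_\infty$ if $\varphi=0$.

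The solutions $u_k\in\BE_0$ satisfy $\|u_k\|_\BE\le cCN_k$. They vanish for $t\le t_k$ by Lemma~\ref{kato}. Hence Lemma~\ref{G} and integration in~$t$ give
\[
R_k^{-2}\|u_k\|_{\BF(I_k)}+R_k^{-1}\|\nabla u_k\|_{\BF(I_k)}\le cCN_k.
\]
So the pull-backs $U_k$ are bounded by $cC$ in the asserted norm, taken over expanding domains and with $|y|^{\gamma_0}$ replaced by $R_k^{-\gamma_0}w(\Phi(R_k\,\cdot))$. These weights converge to $|y|^{\gamma_0}$ locally uniformly on $\{y\ne0\}$.

A subsequence of $(U_k)$ converges weakly, with its derivatives, on compact subsets of $\{y\ne0\}$. The limit $U$ obeys the same bound, has no jump, and satisfies $U(0)=0$. As in step~(2) of the proof of Lemma~\ref{decay}, the pulled-back coefficient matrices converge boundedly and almost everywhere to $b\,\mathrm{Id}$. Hence $U$ satisfies \eqref{model} weakly on $\{y\ne0\}$. By its regularity, it is a strong solution.
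\end{proof}

\begin{lemma}\label{harm}
If $b\in\cT(\sigma_0,t_0)$ and $v$ is $b$-harmonic in~$D_1$, then
\[
\bigl\||y|^{\gamma_0}\bigl(|\nabla v|+|\nabla^2v|\bigr)\bigr\|_{L_p(D_{1/2}\setminus\ell)}\le c\osc_{D_1}v,
\]
with $c$ independent of $b$ and~$v$.
\end{lemma}

\begin{proof}
We may assume $|v|\le\osc_{D_1}v=1$. The estimate \eqref{whit} holds for~$b$ as well, with every exponent. Together with \eqref{dgn}, it shows that $\nabla v$ is bounded on $D_{3/4}\setminus D_{1/2}$. Applied to $v-v(0)$ on dyadic annuli, it shows that $v\in W^2_1(D_{3/4}\setminus\ell)$.

Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Then
\[
\tilde U:=t\,\chi(|y|)\chi(|z|)\,v(y)
\]
solves \eqref{model} with $\varphi=0$ and some $f$ with $\|f\|_\infty\le c$. Let $U$ be the solution given by Lemma~\ref{blow}. It suffices to show that $Z:=U-\tilde U$ vanishes.

Put $\phi:=\phi_1(|y|)\phi_1(|z|)$, where $\phi_1>0$ is smooth, equals $1$ near~$0$, and equals $e^{-\rho}$ for large~$\rho$. Then $\nabla\phi$ is tangent to the boundary and to the interface, and $|\dv(b\nabla\phi)|\le c\phi$. Since $\beta_0>0$, we have $\phi|y|^{-\gamma_0}\in L_{p'}$. So $Z$, $\nabla Z$, $\nabla^2Z$, and $\pl_tZ$ are integrable against~$\phi$. The proof of Lemma~\ref{kato}, with an additional cutoff at infinity, gives
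\[
\frac d{dt}\int\phi|Z|\le-\int b\nabla|Z|\cdot\nabla\phi=\int|Z|\dv(b\nabla\phi)\le c\int\phi|Z|.
\]
Hence $Z=0$.
\end{proof}

\begin{proposition}\label{nec}
If $L$ is an isomorphism, then $\beta_0<\lambda(\sigma_0,t_0)$.
\end{proposition}

\begin{proof}
(1) Suppose $\beta_0<1$. Let $v$ be $b$-harmonic in~$D_1$, and put $o_j:=2^{j\beta_0}\osc_{D_{2^{-j}}}v$. The maximum principle, local boundedness, and Poincar\'e's inequality give
\[
\osc_{D_\rho}v\le c\rho^{1-2/p}\|\nabla v\|_{L_p(D_{2\rho}\setminus D_{\rho/2})},\qquad\rho\le1/4.
\]
By Hardy's inequality and Lemma~\ref{harm},
\[
\sum_{j\ge0}o_j^p\le c\,o_0^p+c\bigl\||y|^{\gamma_0-1}\nabla v\bigr\|_{L_p(D_{1/2})}^p\le c_2\,o_0^p,
\]
where $c_2>1$ is independent of $b$ and~$v$. By dilation invariance, the tails $\tau_i:=\sum_{j\ge i}o_j^p$ satisfy $\tau_i\le c_2o_i^p$. Thus $\tau_{i+1}\le(1-1/c_2)\tau_i$, and $o_j$ decays geometrically. So \eqref{osc} holds for some $\alpha>\beta_0$.

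(2) Suppose $\beta_0\ge1$. By \eqref{B}, Proposition~\ref{root} applies. Write $\lambda:=\lambda(\sigma_0,t_0)$ and assume first that $\lambda\ne1$. The second derivatives of $v=|y|^\lambda\Theta_1$ are homogeneous of degree $\lambda-2$ and do not all vanish. Hence Lemma~\ref{harm} forces $\lambda>\beta_0$.

(3) It remains to exclude $\lambda=1\le\beta_0$. In this case $a_+=a_-$ or $\theta_\pm=\pi/2$. Take $f=0$ in Lemma~\ref{blow}, and let $\varphi_0=1$ for $|y|,|z|\le1$ and $1/3\le t\le2/3$.

The function $g:=\pl_\xi U$ has no jump across the interface. Indeed, if $a_+=a_-$, the whole gradient has none, and if $\theta_\pm=\pi/2$, then $\pl_\xi$ is a tangential derivative. For almost all $(z,t)$ in the above range and almost all $\rho<1$, the function $g$ has the values $1/a_+$ and $0$ at the two ends of the half circle $|y|=\rho$. Integrating along these half circles and using H\"older's inequality, we find
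\[
\int_{D_1}|y|^{\gamma_0p}|\nabla_yg|^p\,dy\ge\frac1c\int_0^1\rho^{p(1-\beta_0)-1}\,d\rho=\infty.
\]
This contradicts Lemma~\ref{blow}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{PT}

\begin{proof}
Continuity was shown in Section~\ref{FS}, uniqueness in Lemma~\ref{kato}, and the necessity of \eqref{cond} in Proposition~\ref{nec}. So we assume \eqref{cond}.

(1) Fix $t_0\in J$. Proposition~\ref{lift} removes the boundary and transmission data, and Proposition~\ref{auto} solves the remaining problem. Hence $L_{t_0}$ is an isomorphism from $\BE_0(I)$ onto $\BF(I)\times\BY_0(I)$, and the norm of its inverse is bounded independently of $I\subset J$.

By \eqref{A}, \eqref{pert}, and a Neumann series, $L$ is an isomorphism between these spaces whenever $I$ lies in a sufficiently small neighborhood of~$t_0$. Since $J$ is compact, it has a finite partition into intervals of this kind.

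(2) Let data in $\BF\times\BY_0$ be given. Suppose that a solution has been found on $[0,t_1]$, and let $I=[t_1,t_2]$ be the next interval of the partition. Extend the solution to an element $\tilde u$ of~$\BE_0$. The difference between the data and $L\tilde u$ vanishes on $[0,t_1]$.

Each of its three trace components is the image of some $v\in\BE_0$ under one of the maps~\eqref{traces}. Set $v(t):=0$ for $t<0$. Then $t\mapsto v(t)-v(2t_1-t)$ belongs to $\BE_0(I)$ and has the same image on~$I$ as~$v$. So the difference, restricted to~$I$, lies in $\BF(I)\times\BY_0(I)$. By step~(1) we can correct $\tilde u$ to a solution on $[0,t_2]$.

After finitely many steps we reach~$T$. Thus $L$ is bijective, and it is an isomorphism by the open mapping theorem.

(3) By the trace method of real interpolation, $(X,W^2)_{1-1/q,q}$ is the space of initial values of~$\BE$. Given $\bar u\in\BE$ with $\bar u(0)=u_0$, a function $u\in\BE$ solves \eqref{P} iff $u-\bar u\in\BE_0$ and
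\[
L(u-\bar u)=\bigl(f-\pl_t\bar u-\cA\bar u,\ (\varphi,\psi)-(\cB,\cC)\bar u\bigr).
\]
Two choices of $\bar u$ differ by an element of~$\BE_0$, so \eqref{comp} does not depend on the choice. The remaining assertions follow.
\end{proof}

\end{document}
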